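\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{innerrecall}{Theorem}
\newenvironment{recall}[1]{\renewcommand\theinnerrecall{#1}\innerrecall}{\endinnerrecall}
\numberwithin{equation}{section}

\begin{document}

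\title[Similarity principle and defect relation]{Quasiregular values: a similarity principle and the defect relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 30D35, 31C45, 35R45}
\keywords{Quasiregular values, similarity principle, defect relation, nonlinear potential theory, differential inclusions}

\begin{abstract}
We develop the potential theory and the value distribution theory of Sobolev mappings in dimension $n\ge2$ that satisfy
\[
\abs{Df}^n\le KJ_f+\Sigma\abs{f-y}^n .
\]
We first prove an $n$-dimensional similarity principle. If $\Sigma\log^\mu(e+\Sigma)$ is integrable for some $\mu>n-1$, then $\log\abs{f-y}$ is the sum of an $\cA$-subharmonic function, whose Riesz measure counts the $y$-points of $f$, and a continuous function bounded independently of $f$. The range of $\mu$ is sharp. We then extend the defect relations of Ahlfors and Rickman to mappings that satisfy the inequality only at the values being counted. Here $\Sigma$ need only be locally integrable and small compared with the energy of $f$. The total defect is at most $2$ in the plane, and at most $C(n)K^{n-1}$ in general.
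\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is a domain, $n\ge2$, and $K\ge1$ is a constant. Matrices carry the operator norm. A mapping $f\in W^{1,n}_\loc(\Omega,\R^n)$ has a \emph{$(K,\Sigma)$-quasiregular value} at $y$ if
\begin{equation}\label{eq:qv}
\abs{Df}^n\le KJ_f+\Sigma\abs{f-y}^n\qquad\text{a.e.\ in }\Omega,
\end{equation}
where $J_f=\det Df$ and $0\le\Sigma\in L^1_\loc(\Omega)$. For $\Sigma\equiv0$ these are the $K$-quasiregular mappings. In general, a solution may fold, or be constant on an open set.

Dole\v zalov\'a, Kangasniemi and Onninen \cite[Theorem 1.8]{DKO} proved that solutions of \eqref{eq:qv} are continuous if $\Sigma\log^\mu(e+\Sigma)\in L^1_\loc(\Omega)$ for some $\mu>n-1$. Their continuity conjecture for unbounded distortion has since been proved in \cite{KO4}, and the sharp integrability exponent of $Df$ has been found in \cite{HBL}. Behind these regularity questions lies the expectation that $f$ behaves like a quasiregular mapping with respect to the single value $y$. This has been confirmed for the theorems of Liouville \cite{KO1}, Reshetnyak \cite{KO2,KOZ} and Rickman--Picard \cite{KO3,KZ}, by separate arguments and with $\Sigma$ integrable to a power greater than one. We address the two questions that underlie such results.

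\begin{prob}\label{prob}
Can $\log\abs{f-y}$ be reduced to a solution of a homogeneous equation? How often must $f$ attain its quasiregular values?
\end{prob}

\subsection{The similarity principle}
In the plane, the similarity principle of Bers and Vekua gives $f-y=e^\theta g$ with $g$ quasiregular and $\theta$ bounded; see \cite[Chapter 8]{AIM}. Its proof uses complex multiplication and the solvability of the Beltrami equation, and neither is available for $n\ge3$. Nevertheless, the resulting description of $\abs{f-y}$ holds in all dimensions, with no loss in $K$.

By a \emph{$K$-structure} we mean a positive definite symmetric matrix $G$ with $\det G=1$ and $\ip{Gh}{h}^{n/2}\ge\abs h^n/K$ for all $h\in\R^n$. We put
\[
\cA_G(h)=\ip{Gh}{h}^{\frac{n-2}{2}}Gh .
\]
Measurable fields of such matrices give the operators of the potential theory of $K$-quasiregular mappings \cite[Chapter 14]{HKM}. We write $i(x,f)$ for the local index and $\omega$ for the area of $\mathbb S^{n-1}$.

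\newcommand{\StatementA}{Let $\abs\Omega<\infty$, and let $f\in W^{1,n}_\loc(\Omega,\R^n)$, $f\not\equiv y$, have a $(K,\Sigma)$-quasiregular value at $y$. Suppose that $\Sigma\log^\mu(e+\Sigma)\in L^1(\Omega)$ for some $\mu>n-1$. Then $Z=f^{-1}\{y\}$ is discrete, $i(x,f)\ge1$ on $Z$, and
\[
\log\abs{f-y}=u+\theta .
\]
Here $u$ is $\cA_G$-subharmonic for a measurable field $G$ of $K$-structures, with
\[
\dv\cA_G(\nabla u)=\omega\sum_{x\in Z}i(x,f)\,\delta_x ,
\]
and $\theta\in W^{1,n}_0(\Omega)\cap C(\Omega)$ satisfies, for every $\lambda>0$,
\[
\norm\theta_\infty^n+\norm{\nabla\theta}_n^n\le C(n,K,\mu)\Bigl(\int_\Omega\Sigma\log^\mu\bigl(e+\tfrac\Sigma\lambda\bigr)+\lambda\abs\Omega\Bigr).
\]}
\begin{thm}\label{thm:sim}\StatementA\end{thm}

The bound for $\theta$ does not involve $f$, so estimates for $\cA$-harmonic functions transfer directly. For example, if $0<\abs{f-y}\le1$ on a ball $2B$, then Harnack's inequality gives
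\[
\sup_B\log\frac1{\abs{f-y}}\le C(n,K)\Bigl(\inf_B\log\frac1{\abs{f-y}}+\norm\theta_\infty\Bigr).
\]
The theorem also extends the discreteness and the positivity of the index proved in \cite{KO2} to the Zygmund class of \cite{DKO}. It concerns the modulus only: we do not claim that $f-y$ has a quasiregular factor when $n\ge3$.

The conclusion fails for $\mu=n-1$. On the unit ball $\B$, take the function $\ell(x)=\log\log\log(e^e/\abs x)$ used in \cite{DKO}, and let $f=(e^{-\ell},0,\dots,0)$. Then \eqref{eq:qv} holds with $y=0$ and $\Sigma=\abs{\nabla\ell}^n$, and $\Sigma\log^{n-1}(e+\Sigma)\in L^1(\B)$. However, $f$ has a zero of index $0$.

\subsection{The defect relation}
The quantitative form of Picard's theorem is the defect relation. It is due to Nevanlinna and Ahlfors in the plane, and to Rickman \cite{Ri1}, \cite[Chapter V]{Ri3} for quasiregular mappings in space. Rickman's proof lifts families of paths, which cannot be done under \eqref{eq:qv}.

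In order to allow poles, we consider continuous mappings $f\in W^{1,n}_\loc(\Omega,\Sn)$, and read $\abs{f-y}$ in \eqref{eq:qv} as the chordal distance. Stereographic projection turns a $(K,\Sigma)$-quasiregular value $y\in\R^n$ into a $(K,(1+\abs y^2)^{n/2}\Sigma)$-quasiregular value on $\Sn$. Thus this setting contains the Euclidean one.

Let $f\not\equiv y$ have a quasiregular value at $y$. By Lemma \ref{lem:count}, each $x\in f^{-1}\{y\}$ has a well defined index $i(x,f)\ge0$, and the points of positive index form a locally finite set. We define the measures
\[
\alpha_f=\frac{J_f\,dx}{\abs{\Sn}},\qquad\nu_{f,y}=\sum_{f(x)=y}i(x,f)\,\delta_x ,
\]
of which the first is signed. For $\Omega=\R^n$ we put
\[
A(r)=\alpha_f(r\B),\qquad n(r,y)=\nu_{f,y}(r\B),\qquad E(r)=\int_{r\B}\abs{Df}^n .
\]
The next three results hold with an integer $Q=Q(n,K)$ that satisfies
\[
Q(2,K)=2,\qquad Q(n,K)\le C(n)K^{n-1}.
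\]

\newcommand{\StatementB}{Let $f\in W^{1,n}_\loc(\R^n,\Sn)$ be continuous, with $E(r)\to\infty$. Then there is a set $\mathcal E\subset(0,\infty)$ of finite logarithmic measure with the following property. If $y_1,\dots,y_q$ are distinct $(K,\Sigma)$-quasiregular values of $f$ and $\int_{r\B}\Sigma=o(E(r))$, then
\[
\limsup_{r\to\infty,\ r\notin\mathcal E}\ \sum_{j=1}^q\Bigl(1-\frac{n(r,y_j)}{A(r)}\Bigr)^+\le Q(n,K).
\]}
\begin{thm}\label{thm:defect}\StatementB\end{thm}

For $\Sigma\equiv0$ this is the classical defect relation for mappings of infinite area. The exponential function shows that the planar constant is optimal. For $n\ge3$ we do not determine the best constant, but it must tend to infinity with $K$ by \cite{Ri2,DP}. The hypothesis $o(E(r))$ cannot be replaced by $O(E(r))$. Indeed, any smooth mapping that avoids a neighborhood of $\{y_1,\dots,y_q\}$ satisfies \eqref{eq:qv} at these points with $\Sigma=C\abs{Df}^n$.

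\subsection{Local results}
Theorem \ref{thm:defect} comes from a second main theorem on a single ball. We write $\alpha(\eta)=\int\eta\,d\alpha$.

\newcommand{\StatementC}{Let $y_1,\dots,y_q\in\Sn$ be distinct, let $0\le\eta\in C_c(\B)$, and let $\eps>0$. There is a constant $C$, depending only on these data and on $K$, such that
\[
\sum_{j=1}^q\bigl(\alpha_f(\eta)-\nu_{f,y_j}(\eta)\bigr)^+\le Q\,\alpha_f(\eta)+\eps\int_\B\abs{Df}^n+C\Bigl(1+\int_\B\Sigma\Bigr)
\]
whenever $f\in W^{1,n}(\B,\Sn)$ is continuous, has a $(K,\Sigma)$-quasiregular value at each $y_j$, and is not identically equal to any $y_j$.}
\begin{thm}\label{thm:local}\StatementC\end{thm}

In particular, any $Q+1$ fibers control the whole mapping.

\begin{cor}\label{cor:energy}
If $f$ is as in Theorem \ref{thm:local} with $q=Q+1$, then
\[
\int_{\frac12\B}\abs{Df}^n\le C(n,K,y_1,\dots,y_q)\Bigl(1+\int_\B\Sigma+\sum_{j=1}^q\nu_{f,y_j}(\B)\Bigr).
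\]
\end{cor}

\subsection{Methods}
The function $\theta$ in Theorem \ref{thm:sim} minimizes a convex functional whose coercivity is independent of $f$. We bound it by a level set argument of the kind used in \cite{KO4}. Logarithmic estimates such as Lemma \ref{lem:log} are standard, and appear for quasiregular values in \cite{KO1,KO2}.

The idea of proving a second main theorem by passing to limits of normalized counting measures is due to Eremenko and Sodin \cite{ES}. Eremenko and Lewis \cite{EL} brought it into nonlinear potential theory. The disjointness of the sets where $f$ is close to the different $y_j$ also drives the Picard theorems in \cite{BP,KO3}. In our setting the counting measures do not vanish in the limit, and weak convergence controls them only below the natural Sobolev exponent. We therefore prove a decay estimate below that exponent, using Lipschitz truncation as in Lewis \cite{Le}. It shows that at almost every point of the limiting area measure, only boundedly many values are deficient at all.

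\section{The counting measure}

In this section $f\in W^{1,n}_\loc$ is continuous, and $Z=f^{-1}\{y\}$.

\subsection{Pull-backs of vector fields}
Let $V$ be a vector field on the target, which is $\R^n$ or $\Sn$. Suppose that $V$ is locally integrable and smooth away from $y$, and that $\dv V=a+b\delta_y$ with constants $a$ and $b\ne0$. Put $f^\#V=(\adj Df)\,V\circ f$, where $X\adj X=(\det X)I$. Then
\begin{equation}\label{eq:piola}
\dv f^\#V=aJ_f\qquad\text{in }\Omega\setminus Z .
\end{equation}
Let $B\Subset\Omega$ be a ball with $\partial B\cap Z=\emptyset$, and let $\psi\in C_c(B)\cap W^{1,n}(B)$ equal $1$ near $Z\cap B$. Then
\begin{equation}\label{eq:flux}
-\int\ip{f^\#V}{\nabla\psi}=a\int\psi J_f+b\deg(f,B,y).
\end{equation}
Indeed, cut $V$ off in a ball about $y$ that misses $f(\overline B\cap\{\psi\ne1\})$. The new field is smooth and has divergence $a+b\varrho$, where $\varrho$ is supported in that ball and has integral $1$. Now use the Piola identity and the formula $\int_B\varrho(f)J_f=\deg(f,B,y)$. Both are classical for smooth mappings, and they persist under locally uniform convergence combined with convergence in $W^{1,n}_\loc$.

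\subsection{The logarithmic estimate}
For the rest of the section, $f\colon\Omega\to\Sn$ has a $(K,\Sigma)$-quasiregular value at $y$, and $f\not\equiv y$.

Let $V$ be the radial field on $\Sn$ with $\dv V=\abs{\Sn}^{-1}-\delta_y$. It points towards $y$, and on the boundary of a geodesic ball $D$ about $y$ its length is $(1-\abs D/\abs{\Sn})/\abs{\partial D}$. Define $\Gamma\ge0$ by $\abs{\nabla\Gamma}^{n-2}\nabla\Gamma=V$ and $\Gamma(-y)=0$. Then $\Gamma$ is $C^1$ away from $y$, tends to $\infty$ at $y$, and satisfies $\abs{\nabla\Gamma(z)}\le C(n)/\abs{z-y}$. We set
\[
v=\Gamma\circ f,\qquad\xi=f^\#V,\qquad P=\abs{\nabla\Gamma(f)}\,\abs{Df}.
\]
Since $\ip\xi{\nabla v}=\abs{\nabla\Gamma(f)}^nJ_f$, we have a.e.\ in $\Omega\setminus Z$ that
\begin{equation}\label{eq:structure}
\abs{\nabla v}\le P,\qquad\abs\xi\le P^{n-1},\qquad P^n\le K\ip\xi{\nabla v}+C(n)\Sigma .
\end{equation}

\begin{lemma}\label{lem:log}
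For $t>0$ and $0\le\eta\in C_c^\infty(\Omega)$,
\[
\int_{\Omega\setminus Z}\frac{\eta^nP^n}{(t+v)^n}\le C(n,K)\int_\Omega\Bigl(\abs{\nabla\eta}^n+\frac{\eta^n\abs{Df}^n}{t^{n-1}}+\frac{\eta^n\Sigma}{t^n}\Bigr).
\]
Moreover, $Z$ has Hausdorff dimension zero, and $v\in W^{1,p}_\loc(\Omega)$ and $P\in L^p_\loc(\Omega)$ for $1\le p<n$.
\end{lemma}

\begin{proof}
Let $\chi=((t+v)^{1-n}-(t+M)^{1-n})^+$. The function $\eta^n\chi$ has compact support in $\Omega\setminus Z$. Testing \eqref{eq:piola} with it gives
\[
(n-1)\int_{\{v<M\}}\frac{\eta^n\ip\xi{\nabla v}}{(t+v)^n}\le\frac{t^{1-n}}{\abs{\Sn}}\int\eta^n\abs{Df}^n+n\int_{\{v<M\}}\Bigl(\frac{\eta P}{t+v}\Bigr)^{n-1}\abs{\nabla\eta}.
\]
We apply \eqref{eq:structure} and Young's inequality, and let $M\to\infty$. This proves the estimate.

It follows that the gradients of $\log(1+\min(v,M))$ are bounded in $L^n_\loc$. Since $v$ is bounded on some open set and $\Omega$ is connected, Poincar\'e's inequality gives $\log(1+v)\in W^{1,n}_\loc(\Omega)$. This function is continuous into $[0,\infty]$ and infinite on $Z$. Hence $Z$ has zero $n$-capacity, and so it has dimension zero \cite[Chapter 2]{HKM}. By Trudinger's inequality, $v\in L^s_\loc$ for every finite $s$. The remaining claims follow from the local estimate
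\begin{equation}\label{eq:holder}
\norm P_p\le\norm{P/(t+v)}_n\,\norm{t+v}_{np/(n-p)},
\end{equation}
which also bounds the gradients of $\min(v,M)$ in $L^p_\loc$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $\Omega=\B$, $0<\rho<1$, $1\le p<n$ and $t\ge1$. Suppose that $\int_\B(\abs{Df}^n+\Sigma)\le t^{n-1}$, and that $v\le t$ on a subset of $\rho\B$ of measure $\gamma>0$. Then
\[
\norm v_{L^p(\rho\B)}+\norm P_{L^p(\rho\B)}\le C(n,K,p,\rho,\gamma)\,t .
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:log} and Poincar\'e's inequality bound $\log(1+v/t)$ in $W^{1,n}(\rho\B)$. Apply Trudinger's inequality and \eqref{eq:holder}.
\end{proof}

\begin{lemma}\label{lem:count}
For $x\in Z$, the degree $\deg(f,B,y)$ takes one value $i(x,f)\ge0$ on all sufficiently small balls $B$ centered at $x$ with $\partial B\cap Z=\emptyset$. The measure $\nu_{f,y}$ is locally finite, and
\begin{equation}\label{eq:first}
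\dv\xi=\alpha_f-\nu_{f,y}\qquad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty(\Omega)$ and $\chi=\min(1,(M+1-v)^+)$. Testing \eqref{eq:piola} with $\psi\chi$ yields
\[
\alpha_f(\psi\chi)+\int\chi\ip\xi{\nabla\psi}=\int_{\{M<v<M+1\}}\psi\ip\xi{\nabla v}\ge-C\int_{\{M<v<M+1\}}\psi\Sigma .
\]
Letting $M\to\infty$, we see that $\nu=\alpha_f-\dv\xi$ is a nonnegative Radon measure. It is supported on $Z$. Almost every small sphere about $x$ misses $Z$, because $Z$ has dimension zero. For the corresponding balls, \eqref{eq:flux} gives $\nu(B)=\deg(f,B,y)$. These nonnegative integers decrease to $\nu\{x\}$ as $B$ shrinks, so they eventually equal it. Thus $\nu=\nu_{f,y}$.
\end{proof}

\section{Results based on a variational correction}

In this section we prove Theorem \ref{thm:sim}.

\subsection{The choice of the structure}
We first replace $Df$ pointwise by a nearby matrix of distortion at most $K$.

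\begin{lemma}\label{lem:matrix}
Let $b\ge0$ and $\abs X^n\le K\det X+b^n$. There are a matrix $Y$ and a $K$-structure $G$, depending measurably on $(X,b)$, such that
\[
\abs Y^n\le K\det Y,\qquad\abs Y\le\abs X,\qquad\abs{X-Y}\,\abs X^{n-1}\le b^n,
\]
and
\[
\abs{(\adj X)z-\cA_G(X^Tz)}\le C(n,K)\,b^{n-1}\qquad\text{whenever }\abs z=1 .
\]
\end{lemma}

\begin{proof}
If $\abs X\le b$, take $Y=0$ and $G=I$. Otherwise $s=(b/\abs X)^n<1$, and $K\det X\ge(1-s)\abs X^n$. We obtain $Y$ from $X$ by replacing each singular value $\lambda_i$ with $\min(\abs X,\lambda_i/(1-s))$. Then $\abs Y=\abs X$ and $\abs{X-Y}\le s\abs X$. Either $Y$ is conformal or $\det Y\ge\det X/(1-s)$. In both cases $\abs Y^n\le K\det Y$.

Therefore $G=(\det Y)^{2/n}(Y^TY)^{-1}$ is a $K$-structure, and $\cA_G(Y^Tz)=(\adj Y)z$. Replacing $Y$ by $X$ on each side of this identity, with $G$ fixed, causes an error of at most $Cs\abs X^{n-1}\le Cb^{n-1}$.
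\end{proof}

\subsection{A level set estimate}
The Zygmund condition enters through the following lemma.

\begin{lemma}\label{lem:slab}
Let $D$ be open and of finite measure, and let $0\le w\in W^{1,n}_0(D)$ satisfy
\[
\int_{\{s<w<t\}}\abs{\nabla w}^n\le C_0\int_{\{s<w<t\}}\Sigma\qquad\text{for all }0\le s<t .
\]
Then, for $\mu>n-1$ and $\lambda>0$,
\[
\norm w_\infty^n\le C(n,\mu)\,C_0\Bigl(\int_D\Sigma\log^\mu\bigl(e+\tfrac\Sigma\lambda\bigr)+\lambda\abs D\Bigr).
\]
\end{lemma}

\begin{proof}
For $j\ge0$, let $t_j$ be the least $t\ge0$ with $\abs{\{w>t\}}\le2^{-j}\abs D$. Then $t_0=0$ and $t_j\nearrow\norm w_\infty$. The sets $S_j=\{t_j<w<t_{j+1}\}$ are disjoint, and $\abs{S_j}\le2^{-j}\abs D$. If $t_j<t_{j+1}$, then $\abs{\{w\ge t_{j+1}\}}\ge2^{-j-1}\abs D$. We apply the $W^{1,1}$-Sobolev inequality to $\min((w-t_j)^+,t_{j+1}-t_j)$, and then H\"older's inequality, to obtain
\[
t_{j+1}-t_j\le C(2^{-j}\abs D)^{\frac{1-n}n}\int_{S_j}\abs{\nabla w}\le C\Bigl(C_0\int_{S_j}\Sigma\Bigr)^{1/n}.
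\]
Since $\sum_j(1+j)^{-\mu/(n-1)}<\infty$, it follows that
\[
\norm w_\infty^n\le CC_0\sum_{j\ge0}(1+j)^\mu\int_{S_j}\Sigma .
\]
The sets $S_j\cap\{\Sigma\le2^{j/2}\lambda\}$ contribute at most $C\lambda\abs D$ to this sum. On the rest of $S_j$ we have $1+j\le C\log(e+\Sigma/\lambda)$.
\end{proof}

\subsection{The decomposition}
We now restate and prove the similarity principle.

\begin{recall}{\ref{thm:sim}}\StatementA\end{recall}

\begin{proof}
We may take $y=0$. By \cite[Theorem 1.8]{DKO}, $f$ is continuous. Hence Lemmas \ref{lem:log} and \ref{lem:count} apply after an orientation-preserving stereographic projection. On $\Omega\setminus Z$, put $\varphi=\log\abs f$ and $\zeta=f^\#V$, where now $V(z)=z/\abs z^n$. Then $\dv\zeta=0$ there. Lemma \ref{lem:matrix}, with $X=Df/\abs f$, $b=\Sigma^{1/n}$ and $z=f/\abs f$, provides a field $G$ for which
\[
\zeta=\cA_G(\nabla\varphi)+H,\qquad\abs H\le C\Sigma^{\frac{n-1}n}.
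\]

\emph{Construction of $\theta$.} Let $W(x,h)=\frac1n\ip{G(x)h}h^{n/2}$, and define
\[
L(x,h)=W(x,\nabla\varphi-h)-W(x,\nabla\varphi)+\ip{\cA_G(\nabla\varphi)}h+\ip Hh .
\]
This is convex in $h$ and vanishes at $h=0$. For $n\ge2$ we have the vector inequality $\abs{a+h}^n\ge\abs a^n+n\abs a^{n-2}\ip ah+c\abs h^n$. Together with Young's inequality, it gives
\begin{equation}\label{eq:coercive}
L(x,h)\ge c\abs h^n-C\Sigma(x),
\end{equation}
with constants depending only on $n$ and $K$. No integrability of $\nabla\varphi$ is needed here. Thus $\theta\mapsto\int_\Omega L(x,\nabla\theta)\in(-\infty,\infty]$ is convex, coercive and lower semicontinuous on $W^{1,n}_0(\Omega)$. Let $\theta$ be a minimizer, and put $u=\varphi-\theta$.

Comparison with $0$ gives $\norm{\nabla\theta}_n^n\le C\int_\Omega\Sigma$. Next, for $0\le s<t$, we compare with $\theta-\min((\theta-s)^+,t-s)$. This shows that the integral of $L(x,\nabla\theta)$ over $\{s<\theta<t\}$ is nonpositive. By \eqref{eq:coercive}, Lemma \ref{lem:slab} applies to $\theta^+$. It applies to $\theta^-$ for the same reason, and the estimate for $\theta$ follows.

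\emph{Continuity.} If $\psi\in W^{1,n}_0(\Omega)$ and $\nabla\psi$ vanishes outside a compact subset of $\Omega\setminus Z$, then the first variation gives
\begin{equation}\label{eq:EL}
\int\ip{\cA_G(\nabla u)}{\nabla\psi}=\int\ip\zeta{\nabla\psi}.
\end{equation}
Hence $u$ is $\cA_G$-harmonic in $\Omega\setminus Z$, and both $u$ and $\theta$ are continuous there \cite[Chapter 6]{HKM}.

Let $x\in Z$. By the Sobolev embedding on spheres, the function $r\mapsto(\osc_{\partial B(x,r)}\theta)^n/r$ is integrable near $0$. So there are balls $B$ shrinking to $x$ with $\partial B\cap Z=\emptyset$ and $\osc_{\partial B}\theta\to0$. Making the above comparison inside $B$ only, we may apply Lemma \ref{lem:slab} in $B$ to $(\theta-\max_{\partial B}\theta)^+$ and to $(\min_{\partial B}\theta-\theta)^+$. The essential oscillation of $\theta$ on $B$ therefore tends to $0$. Thus $\theta$ extends continuously to $Z$, and $u$ tends to $-\infty$ at $Z$.

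\emph{The index.} Let $B\Subset\Omega$ be a ball about $x\in Z$ with $\partial B\cap Z=\emptyset$, and fix $t<\min_{\partial B}u$. Let $\psi=\min((t-u)^+,1)$ in $B$, and $\psi=0$ elsewhere. This function is not constant, and it equals $1$ near $Z\cap B$. By \eqref{eq:EL} and \eqref{eq:flux},
\[
0<\frac1K\int\abs{\nabla\psi}^n\le-\int\ip{\cA_G(\nabla u)}{\nabla\psi}=\omega\deg(f,B,0).
\]
Hence $i(x,f)\ge1$ for every $x\in Z$. By Lemma \ref{lem:count}, $Z$ is discrete.

\emph{The equation.} The function $u$ is continuous into $[-\infty,\infty)$ and $\cA_G$-harmonic where it is finite. It is therefore $\cA_G$-subharmonic. Lemma \ref{lem:log} gives $\nabla u\in L^p_\loc$ for all $p<n$, so $\cA_G(\nabla u)\in L^s_\loc$ for some $s>1$. By \eqref{eq:EL}, \eqref{eq:flux} and a partition of unity, the stated equation holds for all test functions that are constant near each point of $Z$. Every test function is a limit of such functions in $W^{1,s/(s-1)}$, with supports in a fixed compact set. This completes the proof.
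\end{proof}

\section{Estimates below the natural exponent}

The two lemmas of this section combine to a decay estimate on balls where $v$ is small outside a set of low density.

\subsection{A Caccioppoli inequality}
The error field $F$ below will be the Riesz potential of a measure. Such a field need not lie in $L^{n/(n-1)}$, which forces us to work with $p<n$.

\begin{lemma}\label{lem:cacc}
For $\eps\in(0,1)$ there are $p=p(n,K,\eps)\in[n-\frac12,n)$ and $\Lambda=\Lambda(n,\eps)\ge1$ with the following property. Let $B$ be a ball, let $0\le v\in W^{1,p}(B)$, and let $0\le P,\sigma\in L^p(B)$. Suppose that the vector fields $\xi$ and $F$ satisfy $\dv(\xi-F)\ge0$ in $B$, and that
\[
\abs{\nabla v}\le P,\quad\abs\xi\le P^{n-1},\quad\abs F\le\sigma^{n-1},\quad P^n\le K\ip\xi{\nabla v}+\sigma^n .
\]
If $\eta\colon\R^n\to[0,1]$ is Lipschitz and vanishes outside $B$, then
\[
\norm P_{L^p(\{\eta=1\})}\le\eps\norm P_{L^p(B)}+\Lambda K\bigl(\norm{v\nabla\eta}_{L^p(B)}+\norm\sigma_{L^p(B)}\bigr).
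\]
\end{lemma}

\begin{proof}
In this proof, $C$ depends only on $n$. Let $w=\eta v$, and let $\cM$ be the Hardy--Littlewood maximal function of $(P+v\abs{\nabla\eta}+\sigma)\chi_B$. We may assume that $\cM>0$. For $x,x'\in B$ outside a null set, the pointwise Poincar\'e and Hardy inequalities give
\begin{gather*}
\abs{w(x)-w(x')}\le C\abs{x-x'}\bigl(\cM(x)+\cM(x')\bigr),\\
w(x)\le C\dist(x,\partial B)\,\cM(x).
\end{gather*}
Hence, for each $\lambda>0$, there is a $C\lambda$-Lipschitz function $w_\lambda\ge0$ that vanishes outside $B$ and agrees with $w$ a.e.\ on $\{\cM\le\lambda\}$. We have $\int_B\ip{\xi-F}{\nabla w_\lambda}\le0$ and $\abs{\xi-F}\le2\cM^{n-1}$. Therefore
\[
\int_{B\cap\{\cM\le\lambda\}}\ip{\xi-F}{\nabla w}\le C\lambda\int_{B\cap\{\cM>\lambda\}}\cM^{n-1}.
\]
Integration against $(n-p)\lambda^{p-n-1}\,d\lambda$ gives
\begin{equation}\label{eq:lewis}
\int_B\cM^{p-n}\ip{\xi-F}{\nabla w}\le C(n-p)\int_B\cM^p .
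\end{equation}
On the other hand, the hypotheses imply the pointwise bound
\[
K\ip{\xi-F}{\nabla w}\ge\eta P^n-2K\cM^{n-1}(v\abs{\nabla\eta}+\sigma).
\]

Put $X=\norm P_p+\Lambda K(\norm{v\nabla\eta}_p+\norm\sigma_p)$, with norms over $B$. Since $p\ge\frac32$, the maximal theorem gives $\norm\cM_p\le CX$. From \eqref{eq:lewis} we get
\[
\int_B\eta\,\cM^{p-n}P^n\le C\bigl(K(n-p)+\Lambda^{-1}\bigr)X^p .
\]
Finally, $P^p=(\cM^{p-n}P^n)^{p/n}(\cM^p)^{1-p/n}$. By H\"older's inequality,
\[
\norm P_{L^p(\{\eta=1\})}\le C\bigl(K(n-p)+\Lambda^{-1}\bigr)^{1/n}X .
\]
We choose $p$ and $\Lambda$ so that the coefficient of $X$ is at most $\eps$.
\end{proof}

\subsection{The choice of the cutoff}
The next lemma is the source of the power $K^{n-1}$.

\begin{lemma}\label{lem:cutoff}
Let $B=r\B$, $1\le p\le n$ and $0\le v\in W^{1,p}(B)$. Suppose that $v\le c$ outside a set $U$ with $\abs{U\cap B}\le\vartheta\abs B$, where $\vartheta\le\vartheta_0(n)$. Then there is a Lipschitz function $\eta\colon\R^n\to[0,1]$, equal to $1$ on $\frac12B$ and to $0$ outside $B$, such that
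\[
\norm{v\nabla\eta}_{L^p(B)}\le C(n)\bigl(\vartheta^{\frac1{n-1}}\norm{\nabla v}_{L^p(B)}+c\,r^{\frac np-1}\bigr).
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality, there is a set $T\subset(r/2,r)$ with $\abs T\ge r/4$ such that, for $t\in T$, the set $U$ occupies at most a fraction $C\vartheta\le\frac12$ of the sphere $S_t=\partial(t\B)$. Let $w=(v-c)^+$. For a.e.\ $t\in T$, the $W^{1,1}$-Sobolev inequality on $S_t$, applied to $w^p$, gives
\[
\int_{S_t}w^p\le C\vartheta^{\frac1{n-1}}\,t\int_{S_t}w^{p-1}\abs{\nabla v}.
\]
Thus $\norm w_{L^p(S_t)}\le C\vartheta^{1/(n-1)}r\norm{\nabla v}_{L^p(S_t)}$. It remains to take $\eta(x)=\abs{T\cap(\abs x,\infty)}/\abs T$.
\end{proof}

\section{Value distribution}

Fix distinct points $y_1,\dots,y_q\in\Sn$. We call a sequence $(f_k,\Sigma_k,a_k)$ \emph{normalized} if each pair $(f_k,\Sigma_k)$ is as in Theorem \ref{thm:local}, if
\[
a_k\to\infty,\qquad\int_\B\abs{Df_k}^n=O(a_k),\qquad\int_\B\Sigma_k=o(a_k),
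\]
and if $\alpha_k=\alpha_{f_k}/a_k$ converges weakly in $\B$ to a measure $\alpha$. By \eqref{eq:qv}, we then have $\alpha\ge0$, and
\begin{equation}\label{eq:energy}
\limsup_{k\to\infty}\frac1{a_k}\int_S\abs{Df_k}^n\le K\abs{\Sn}\,\alpha(S)\qquad\text{for compact }S\subset\B .
\end{equation}

Let $\nu_{j,k}=\nu_{f_k,y_j}/a_k$. Take the functions $v,P,\xi$ associated with $f_k$ and $y_j$, divide the first two by $a_k^{1/(n-1)}$ and the last by $a_k$, and call the results $v_{j,k},P_{j,k},\xi_{j,k}$. They satisfy \eqref{eq:structure} with $a_k^{-n/(n-1)}\Sigma_k$ in place of $\Sigma$. By \eqref{eq:first},
\begin{equation}\label{eq:firstk}
\dv\xi_{j,k}=\alpha_k-\nu_{j,k}.
\end{equation}
Fix disjoint neighborhoods of the points $y_j$, and let $U_{j,k}$ be their preimages under $f_k$. For each $k$ these sets are disjoint, and $v_{j,k}\le c_k$ outside $U_{j,k}$, where $c_k\to0$.

At most one of the sets $U_{j,k}$ occupies more than half of $\frac12\B$. After passing to a subsequence and relabeling, we may therefore apply Lemma \ref{lem:apriori} for every $j\ge2$ and $\rho\ge\frac12$. For these $j$, the functions $v_{j,k}$ are bounded in $W^{1,p}_\loc(\B)$ for $p<n$. By \eqref{eq:firstk}, the measures $\nu_{j,k}$ are locally bounded.

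Whenever $\nu_{j,k}$ has a weak limit $\nu_j$, we define the \emph{local defect}
\[
\delta_j(x)=1-\frac{d\nu_j}{d\alpha}(x)\le1 .
\]

\subsection{Local defects}
The following proposition is the main step.

\begin{prop}\label{prop:few}
There is an integer $m\le C(n)K^{n-1}$ with the following property. Consider a normalized sequence, and $m$ indices $j$ for which $\nu_{j,k}$ converges weakly. Then the set where all $m$ local defects are positive has $\alpha$-measure zero.
\end{prop}

\begin{proof}
Let $2\eps=4^{-(n+3)}$, and take $p$ and $\Lambda$ from Lemma \ref{lem:cacc}. Choose $\vartheta=c(n)K^{1-n}\le\min(\vartheta_0,\frac12)$ so that $\Lambda KC(n)\vartheta^{1/(n-1)}\le\eps$, where $C(n)$ is the constant of Lemma \ref{lem:cutoff}. Let $m=\lfloor3/\vartheta\rfloor+1$. Below, $j$ runs over the $m$ given indices, and $C$ depends only on $n$ and $K$.

\emph{Rescaling.} By the differentiation theorems for Radon measures \cite[Chapter 2]{Ma}, $\alpha$-a.e.\ point $x$ satisfies
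\begin{equation}\label{eq:typical}
\begin{gathered}
\liminf_{r\to0}r^{-n}\alpha(\overline B(x,r))>0,\\
\bigl|\nu_j-(1-\delta_j(x))\alpha\bigr|(\overline B(x,r))=o\bigl(\alpha(\overline B(x,r))\bigr)\quad\text{for all }j.
\end{gathered}
\end{equation}
Suppose that all the numbers $d_j=\delta_j(x)$ are positive at such a point. Fix an integer $L\ge1$, and let $\tau=(2^{-(n+3)L}/L)^{n-1}$. There are arbitrarily small $r$ with
\begin{equation}\label{eq:doubling}
\alpha(\overline B(x,2^{-L-2}r))\ge2^{-(n+1)(L+2)}\alpha(\overline B(x,r)),
\end{equation}
since otherwise $\alpha(\overline B(x,r))=O(r^{n+1})$. For such an $r$, we replace $(f_k,\Sigma_k,a_k)$ by the normalized sequence
\[
\bigl(f_k(x+r\,\cdot),\ r^n\Sigma_k(x+r\,\cdot),\ \alpha(\overline B(x,r))\,a_k\bigr).
\]
Write $B_l=2^{-l}\B$. If $r$ is small enough, the new limits satisfy
\begin{equation}\label{eq:window}
\alpha(\overline B_0)=1,\quad\alpha(\overline B_{L+2})\ge2^{-(n+1)(L+2)},\quad\abs{\alpha-\nu_j-d_j\alpha}(\overline B_0)\le\tau .
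\end{equation}

\emph{Selecting a value.} For fixed $k$, call $j$ \emph{thin at $l$} if $\abs{U_{j,k}\cap B_l}\le\vartheta\abs{B_l}$. At each $l$, fewer than $1/\vartheta$ indices fail to be thin. Hence fewer than $2/\vartheta$ indices fail at more than half of the scales $l=1,\dots,L$. Since $m>3/\vartheta$, some $j$ is thin at $l=1$, and is thin at $L/2$ or more of these scales. Passing to a subsequence, we make this $j$ and its thin scales independent of $k$. Put
\[
X_l=\limsup_{k\to\infty}\norm{P_{j,k}}_{L^p(B_l)}.
\]
By \eqref{eq:energy} and Lemma \ref{lem:apriori}, we have $X_1\le C$.

\emph{Decay.} Choose $\chi\in C_c(B_0)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and define
\[
F_k=\frac z{\omega\abs z^n}*\bigl(\chi\,(\alpha_k-\nu_{j,k}-d_j\alpha)\bigr).
\]
By \eqref{eq:firstk}, we have $\dv(\xi_{j,k}-F_k)=d_j\alpha\ge0$ in $B_1$. The kernel belongs to $L^s_\loc$ for $s=p/(n-1)<n/(n-1)$. Approximating it in $L^s_\loc$ by continuous kernels, we see that the weak convergence of the measures implies the convergence of $F_k$ in $L^s(B_0)$. By \eqref{eq:window}, the limit has norm at most $C\tau$. Thus the hypotheses of Lemma \ref{lem:cacc} hold in $B_1$ with
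\[
\sigma_k=a_k^{-\frac1{n-1}}(C\Sigma_k)^{\frac1n}+\abs{F_k}^{\frac1{n-1}},\qquad\limsup_{k\to\infty}\norm{\sigma_k}_{L^p(B_1)}\le C\tau^{\frac1{n-1}}.
\]
At a thin scale $l$, we apply that lemma in $B_l$ with the cutoff of Lemma \ref{lem:cutoff}. Since $c_k\to0$, the result is
\[
X_{l+1}\le2\eps X_l+C\tau^{\frac1{n-1}}.
\]
At the other scales we use $X_{l+1}\le X_l$. Consequently,
\[
X_{L+1}\le C(2\eps)^{L/2}+CL\tau^{\frac1{n-1}}\le C2^{-(n+3)L}.
\]

\emph{Conclusion.} Let $\psi\in C_c^\infty(B_{L+1})$ satisfy $0\le\psi\le1$, $\abs{\nabla\psi}\le C2^L$, and $\psi=1$ on $\overline B_{L+2}$. By \eqref{eq:window} and \eqref{eq:firstk},
\begin{align*}
d_j\,2^{-(n+1)(L+2)}&\le\tau+(\alpha-\nu_j)(\psi)=\tau-\lim_{k\to\infty}\int\ip{\xi_{j,k}}{\nabla\psi}\\
&\le\tau+C2^LX_{L+1}^{n-1}\le C2^{-(n+2)L}.
\end{align*}
Hence $\min_jd_j\le C2^{-L}$ for every $L$, which is a contradiction.
\end{proof}

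\subsection{The planar case}
For $n=2$ the equations become linear, and we obtain the exact count.

\begin{prop}\label{prop:plane}
Let $n=2$. Every normalized sequence has a subsequence for which one of the following holds.
\begin{enumerate}
\item[(a)] For all $j$, with at most one exception, $\nu_{j,k}\to\alpha$.
\item[(b)] All the $\nu_{j,k}$ converge weakly, and at $\alpha$-a.e.\ point at most two local defects are positive.
\end{enumerate}
\end{prop}

\begin{proof}
We first reduce to $K=1$. Take $Y$ from Lemma \ref{lem:matrix}, with $X=Df_k$ and $b^2=\Sigma_k\min_j\abs{f_k-y_j}^2$. By the measurable Riemann mapping theorem \cite[Chapter 5]{AIM}, there is a $K$-quasiconformal homeomorphism $\phi_k$ of $\B$, fixing $0$, such that $(Y\circ\phi_k)D\phi_k$ is conformal or zero a.e. For $g_k=f_k\circ\phi_k$ we get
\[
\abs{Dg_k}^2-J_{g_k}\le C\bigl((\abs{X-Y}\abs X)\circ\phi_k\bigr)\abs{D\phi_k}^2\le CK(b^2\circ\phi_k)J_{\phi_k}.
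\]
Thus each $y_j$ is a $(1,CK(\Sigma_k\circ\phi_k)J_{\phi_k})$-quasiregular value of $g_k$. The energy and the integral of $\Sigma_k$ change by bounded factors. The area and counting measures are transported by $\phi_k$. Along a subsequence, $\phi_k$ and $\phi_k^{-1}$ converge uniformly, so (a) and (b) are unaffected by this change of variables.

Now let $K=1$. The only $1$-structure is $I$, so Lemma \ref{lem:matrix} shows that $\xi_{j,k}-\nabla v_{j,k}\to0$ in $L^2$. We may assume that $v_{j,k}\to v_j$ in $L^1_\loc$ and $\nu_{j,k}\to\nu_j$ for all $j\ge2$. Then
\begin{equation}\label{eq:linear}
\Delta v_j=\alpha-\nu_j,\qquad v_j\ge0,\qquad v_iv_j=0\quad(i\ne j).
\end{equation}
If all these $v_j$ vanish, then (a) holds. Otherwise, for some $\rho<1$, the measure of $\rho\B\setminus U_{1,k}$ is bounded below for large $k$. Lemma \ref{lem:apriori} then applies to $j=1$ as well, and along a subsequence \eqref{eq:linear} holds for all indices.

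Suppose that three local defects, say $d_1,d_2,d_3$, are positive at a point that satisfies \eqref{eq:typical}. We rescale along radii $r\to0$ that satisfy \eqref{eq:doubling} with $L=1$, and take a diagonal sequence. By \eqref{eq:energy}, this gives a normalized sequence for three values, with $\alpha\ne0$ and $\nu_j=(1-d_j)\alpha$. Alternative (a) is impossible for this sequence, so we again obtain \eqref{eq:linear}, now with $\Delta v_j=d_j\alpha\ne0$. The harmonic function $v_1/d_1-v_2/d_2$ vanishes a.e.\ on the set $\{v_3>0\}$, which has positive measure. It is therefore identically zero. Since $v_1v_2=0$, we get $v_1=0$, a contradiction. Hence (b) holds.
\end{proof}

\subsection{The second main theorem}
We set $Q(2,K)=2$. For $n\ge3$, we let $Q(n,K)$ be the integer $m$ of Proposition \ref{prop:few}.

\begin{recall}{\ref{thm:local}}\StatementC\end{recall}

\begin{proof}
Suppose that $(f_k,\Sigma_k)$ violates the inequality with $C=k$, and let $a_k=\int_\B\abs{Df_k}^n$. The left side and $\abs{\alpha_{f_k}(\eta)}$ are both $O(a_k)$. Hence $k(1+\int_\B\Sigma_k)=O(a_k)$, and a subsequence is normalized.

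If $\nu_{j,k}\to\nu_j$, then $(\alpha(\eta)-\nu_j(\eta))^+\le\int\eta\,\delta_j^+\,d\alpha$. We may assume that this convergence holds for all but one index. The remaining index contributes at most $\alpha(\eta)$ in the limit, since $\nu_{j,k}\ge0$. By Proposition \ref{prop:few}, the sum of $\delta_j^+$ over the other indices is at most $m-1$ at $\alpha$-a.e.\ point. For $n\ge3$ we conclude that
\[
\limsup_{k\to\infty}\sum_{j=1}^q\bigl(\alpha_k(\eta)-\nu_{j,k}(\eta)\bigr)^+\le Q\,\alpha(\eta).
\]
For $n=2$ the same bound follows from either alternative of Proposition \ref{prop:plane}. By assumption, however, the left side is at least $Q\alpha(\eta)+\eps$.
\end{proof}

All terms of the inequality are invariant under translations and dilations of the domain. It therefore holds on every ball, with the same constants.

\begin{proof}[Proof of Corollary \ref{cor:energy}]
Let $\gamma=1+\int_\B\Sigma+\sum_j\nu_{f,y_j}(\B)$, and write $e(B)=\int_B\abs{Df}^n$. We use Theorem \ref{thm:local} with $0\le\eta\le1$ and $\eta=1$ on $\frac12\B$. Since $q=Q+1$, it gives an upper bound for $\alpha_f(\eta)$. In view of \eqref{eq:qv}, for each $\eps>0$ we get
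\[
e(\tfrac12B)\le\eps\,e(B)+C_\eps\gamma\qquad\text{for all balls }B\subset\B .
\]
Let $S<\infty$ be the supremum of $e(\frac12B)$ over these balls. If $B$ has radius $r$, then $\frac12B$ is covered by $N(n)$ balls $B(z,r/8)$ with $z\in\frac12B$. Each of them satisfies $e(B(z,r/4))\le S$. Hence $S\le N(\eps S+C_\eps\gamma)$, and we take $\eps=1/(2N)$.
\end{proof}

\subsection{Entire mappings}
It remains to sum the local estimate over a fine covering of a large ball.

\begin{recall}{\ref{thm:defect}}\StatementB\end{recall}

\begin{proof}
For integers $k\ge2$, choose $r_k$ with $E(r_k)=k^{2n+1}$. The set
\[
\mathcal E=\bigcup_{k\ge2}\bigl[r_k,\ r_k/(1-2k^{-2})\bigr]
\]
has finite logarithmic measure. Let $r\in[r_k,r_{k+1}]\setminus\mathcal E$ and $h=r/k^2$. Then $r-2h\ge r_k$, and therefore
\begin{equation}\label{eq:borel}
E(r)-E(r-2h)=o(E(r)),\qquad(r/h)^n=o(E(r)).
\end{equation}

Fix $0\le\eta\in C_c(\B)$ whose translates by some lattice sum to $1$, and dilate this partition of unity by $h$. Let $\Psi$ be the sum of those members whose associated balls of radius $h$ lie in $r\B$. Then $\chi_{(r-2h)\B}\le\Psi\le\chi_{r\B}$. There are at most $C(r/h)^n$ such balls, and they have bounded overlap. By Lemma \ref{lem:log}, $f$ is not identically $y_j$ on any of them. Summing Theorem \ref{thm:local} over the balls, we obtain
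\[
\sum_{j=1}^q\bigl(\alpha_f(\Psi)-\nu_{f,y_j}(\Psi)\bigr)^+\le Q\,\alpha_f(\Psi)+C(n)\eps E(r)+C_\eps\Bigl(\frac{r^n}{h^n}+\int_{r\B}\Sigma\Bigr).
\]
Here $\nu_{f,y_j}(\Psi)\le n(r,y_j)$, and \eqref{eq:borel} gives $\alpha_f(\Psi)=A(r)+o(E(r))$. Since $\eps$ is arbitrary,
\[
\sum_{j=1}^q\bigl(A(r)-n(r,y_j)\bigr)^+\le QA(r)+o(E(r))\qquad(r\to\infty,\ r\notin\mathcal E).
\]
Finally, \eqref{eq:qv} gives $K\abs{\Sn}A(r)\ge E(r)-2^n\int_{r\B}\Sigma\ge E(r)/2$ for large $r$. Division by $A(r)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BP} M.~Bonk and P.~Poggi-Corradini, The Rickman--Picard theorem, \emph{Ann. Acad. Sci. Fenn. Math.} 44 (2019).

\bibitem{DKO} A.~Dole\v zalov\'a, I.~Kangasniemi and J.~Onninen, Mappings of generalized finite distortion and continuity, arXiv:2210.14141.

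\bibitem{DP} D.~Drasin and P.~Pankka, Sharpness of Rickman's Picard theorem in all dimensions, \emph{Acta Math.} 214 (2015).

\bibitem{EL} A.~Eremenko and J.~L.~Lewis, Uniform limits of certain $A$-harmonic functions with applications to quasiregular mappings, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 16 (1991).

\bibitem{ES} A.~Eremenko and M.~Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, \emph{St. Petersburg Math. J.} 3 (1992).

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{HBL} Ti Ren Huang, Bian Yao Kai and Xin Yu Li, Sharp higher integrability and extremal distributions for mappings of bounded distortion, arXiv:2612.42134.

\bibitem{KO1} I.~Kangasniemi and J.~Onninen, On the heterogeneous distortion inequality, \emph{Math. Ann.} 384 (2022).

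\bibitem{KO2} I.~Kangasniemi and J.~Onninen, A single-point Reshetnyak's theorem, \emph{Trans. Amer. Math. Soc.} 378 (2025).

\bibitem{KO3} I.~Kangasniemi and J.~Onninen, Quasiregular values and Rickman's Picard theorem, preprint, 2023.

\bibitem{KO4} I.~Kangasniemi and J.~Onninen, Continuity for Sobolev mappings with null Lagrangian bounds, arXiv:2509.20326.

\bibitem{KOZ} I.~Kangasniemi, J.~Onninen and Y.~Zhu, Values of finite distortion: Reshetnyak's theorem, the Liouville theorem, and the Lusin (N)-property, arXiv:2602.03254.

\bibitem{KZ} I.~Kangasniemi and Y.~Zhu, The Great Picard theorem for quasiregular values, arXiv:2610.27976.

\bibitem{Le} J.~L.~Lewis, On very weak solutions of certain elliptic systems, \emph{Comm. Partial Differential Equations} 18 (1993).

\bibitem{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Ri1} S.~Rickman, A defect relation for quasimeromorphic mappings, \emph{Ann. of Math. (2)} 114 (1981).

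\bibitem{Ri2} S.~Rickman, The analogue of Picard's theorem for quasiregular mappings in dimension three, \emph{Acta Math.} 154 (1985).

\bibitem{Ri3} S.~Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\end{thebibliography}

\end{document}
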